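# The Dense Model Theorem Is Tight

Claude

*Autonomous unpublished manuscript*

### Optimal Bounds on Advice and Circuit Size

## Abstract

The dense model theorem says that a distribution that is $\delta$-dense in a pseudorandom distribution is $\epsilon$-indistinguishable from one that is $\delta$-dense in the uniform distribution. Its best known proof combines $O(\epsilon^{-2}\log(1/\delta))$ tests from the given class $F$. We show that this cost is necessary. Let $\eta$ be the pseudorandomness error, and suppose $\eta\ge\delta^{O(1)}$.

- Every black-box proof needs $\Omega(\epsilon^{-2}\log(1/\delta)\log|F|)$ bits of advice, even with unlimited adaptive queries. This matches the upper bound of Zhang [Zha11]. It closes the gap left by Watson [Wat14], whose lower bound was $\Omega\big(\sqrt{\epsilon^{-1}\log(1/\delta)}\,\log|F|\big)$.
- For Boolean circuits, the theorem is false unless it loses a factor $\Omega(\epsilon^{-2}\log(1/\delta))$ in size. This is unconditional and applies to all proofs.

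For every $\delta\le 1/2$, including constant $\delta$, we prove both lower bounds with the factor $\epsilon^{-2}/\log^2(1/\eta)$, provided $\log(1/\eta)=O(\epsilon^{-2/3})$. We also give a reduction that uses fewer tests when $\eta$ is small. It shows that the condition $\eta\ge\delta^{O(1)}$ cannot be dropped from the tight bounds.

## 1 Introduction

If an observer cannot tell a source from random, what does a large piece of that source look like? And how much weaker must the observer be before the piece looks like a large piece of a truly random source?

The dense model theorem answers the first question. It is the transference step in the proof that the primes contain long arithmetic progressions [GT08, TZ08]. Gowers [Gow10] and Reingold, Trevisan, Tulsiani and Vadhan [RTTV08] gave short proofs by duality. In cryptography, the theorem says that conditioning a pseudorandom string on an event of probability $\delta$ costs only $\log(1/\delta)$ bits of pseudoentropy. In this form it underlies leakage-resilient cryptography [DP08] and the comparison of definitions of computational differential privacy [MPRV09].

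The second question determines the quality of these applications. Known proofs start from tests that refute every dense model, and combine many of them into one test that breaks pseudorandomness. This has two costs. The reduction must be told which tests to combine, so it needs *advice*. The combined test is also larger than its parts, so the theorem loses *circuit size*.

Zhang [Zha11] showed that $O(\epsilon^{-2}\log(1/\delta))$ tests suffice, and proved a matching bound on the number of queries made by black-box reductions. A query bound does not determine either cost. A reduction might choose many queries from a short advice string, and a proof about circuits need not use queries at all. Watson [Wat14] proved an advice lower bound, but its dependence on $1/\epsilon$ is only the fourth root of that in the upper bound. This leaves the following question.

> *How much **advice**, and how much **circuit size**, does the dense model theorem really cost?*

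### 1.1 Our Model and Results

Let $U$ be uniform on a finite set, and let $F$ be a class of Boolean tests. Call a distribution $R$ *bad* if some distribution that is $\delta$-dense in $R$ is $\epsilon$-distinguished by $F$ from every distribution that is $\delta$-dense in $U$. A proof of the dense model theorem must distinguish every bad $R$ from $U$ with some advantage $\eta$.

Once $F$ is fixed, a black-box reduction with $\alpha$ bits of advice is a list of $2^\alpha$ tests. We bound the size of such lists and place no restriction on how their members are computed.

**Theorem 1.1** (Theorem 4.1(i), informally). *If $\eta\ge\delta^{O(1)}$, every black-box reduction needs $\Omega(\epsilon^{-2}\log(1/\delta)\log|F|)$ bits of advice. The hard class $F$ consists of parities.*

The regime singled out by Watson is $\eta\ge\Omega(\epsilon\delta)$ and $\epsilon\ge\delta^{O(1)}$. It satisfies our hypothesis. At Zhang's advantage $\eta=\Theta(\epsilon\delta)$, the advice complexity in this regime is therefore $\Theta(\epsilon^{-2}\log(1/\delta)\log|F|)$.

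**Theorem 1.2** (Theorem 4.1(ii), informally). *If $\eta\ge\delta^{O(1)}$ and $s$ is large enough, there is a distribution that is bad for circuits of size $s$, and yet $\eta$-fools all circuits of size $\Omega(s\,\epsilon^{-2}\log(1/\delta))$.*

The same distribution shows that converting metric pseudoentropy $n-\Delta$ into HILL pseudoentropy $n-\Delta$ must lose a factor $\Omega(\Delta/\epsilon^2)$ in size (Corollary 4.3).

**Large densities.** When $\delta$ is a constant and $\epsilon\to0$, the hypothesis above fails for $\eta\approx\epsilon\delta$. We determine the cost in this regime up to a logarithmic factor.

**Theorem 1.3** (Theorems 5.1 and 6.1, informally). *Fix $\delta\le1/2$ and let $\eta=\epsilon^{C}$ for a constant $C>1$. Both the advice divided by $\log|F|$ and the loss in circuit size lie between*
$$\Omega\!\left(\frac{1}{\epsilon^2\log^2(1/\epsilon)}\right)\quad\text{and}\quad O\!\left(\frac{1}{\epsilon^2\log(1/\epsilon)}\right).$$

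Thus conditioning on an event of probability $1/2$ already costs nearly $1/\epsilon^2$. On the other hand, the usual bound can be beaten in this regime.

**Comparison to work on the hardcore lemma.** Blanc, Hayderi, Koch and Tan [BHKT24] proved that the size loss in Impagliazzo's hardcore lemma is necessary. They compose an outer function with random functions on disjoint blocks, and we use their composition idea to pass to circuits. Our outer object has a different job. It must be a distribution that fools large circuits with error as small as $\delta^{C}$, although small circuits refute every model of one of its dense parts.

### 1.2 Techniques and Proof Overview

**The obvious instance fails.** Hide $k\approx\epsilon^{-2}\log(1/\delta)$ independent tests inside $F$, and let $D$ bias each of them by about $\epsilon$. No $\delta$-dense distribution can bias so many tests at once, so $D$ has no model. However, $R=\delta D+(1-\delta)U$ is easy to detect. Any single hidden test has advantage about $\epsilon\delta$, so $\log|F|$ bits of advice suffice.

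**Using the remaining mass.** We are free to choose the other $1-\delta$ of the mass of $R$. We use it to cancel every Fourier coefficient of $\delta D$ up to degree $p=\Omega(\log(1/\delta))$. Hypercontractivity shows that a bounded correction can do this, so $R$ remains a distribution.

**From cancellation to counting.** Take two instances whose hidden tests overlap in at most a $\gamma$ fraction. Their correlation is at most $\gamma^p\delta^{-O(1)}$, which is below $\eta^2$ for a small constant $\gamma$. One test cannot correlate with many nearly orthogonal functions. So each test detects an exponentially small fraction of the instances, and the exponent is proportional to the description length of all $k$ hidden tests. Hiding parities gives the advice bound. Hiding random truth tables and counting circuits gives the size bound.

**Oscillation for large densities.** When $\delta$ is constant, only constantly many degrees can be cancelled. We instead perturb $U$ by a cosine of the sum of the hidden tests. This perturbation decorrelates quickly under noise, but it still moves mass away from the median. Our upper bound is a converse: every bad distribution is detected by an oscillating function of an average of tests.

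## 2 Preliminaries

### 2.1 Notation

We identify a distribution on a finite set $\Omega$ with its density relative to the uniform distribution $U$. Unmarked expectations and norms are uniform. A *test* is a function $T:\Omega\to[0,1]$, and its *advantage* on $R$ is $|\mathbb E_RT-\mathbb ET|$. Circuits have fan-in two, and size counts gates. Throughout,
$$L=\ln(1/\delta),\qquad \tau=\ln(1/\eta),\qquad S(z)=z_1+\dots+z_k .$$

### 2.2 Dense Models and Advice

A distribution $D$ is *$\delta$-dense* in $R$ if $\delta D\le R$ pointwise.

**Definition 2.1** (Bad distributions). Let $F$ be a class of functions $\Omega\to\{0,1\}$. A *model* of $D$ is a distribution $M$ that is $\delta$-dense in $U$ and satisfies $|\mathbb E_Df-\mathbb E_Mf|\le\epsilon$ for all $f\in F$. A distribution $R$ is *$(F,\epsilon,\delta)$-bad* if some $D$ that is $\delta$-dense in $R$ has no model.

**Definition 2.2** (Advice complexity). Consider lists of tests such that every $(F,\epsilon,\delta)$-bad distribution has a test of advantage at least $\eta$ in the list. We write $\mathrm{Adv}(F;\epsilon,\delta,\eta)$ for the base-two logarithm of the least size of such a list. It is $\infty$ if no list exists.

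Suppose a reduction has oracle access to $F$ and receives $\alpha$ advice bits, which may depend on $F$, $D$ and $R$. For each advice string, its acceptance probability is a test. Hence $\alpha\ge\mathrm{Adv}(F;\epsilon,\delta,\eta)$, whatever the reduction's running time, randomness or query pattern.

We use the following result only for comparison.

**Proposition 2.3** ([Zha11]). *For some $\eta=\Omega(\epsilon\delta)$, there is a reduction that combines $O(L/\epsilon^2)$ tests from $F$ and uses $O(\epsilon^{-2}L\log|F|)$ bits of advice.*

### 2.3 Fourier Analysis and Circuits

For $r:\{\pm1\}^k\to\mathbb R$, write $r(z)=\sum_A\hat r(A)\prod_{i\in A}z_i$, and define
$$\mathrm{Stab}_\gamma(r)=\sum_{A\ne\emptyset}\gamma^{|A|}\hat r(A)^2,\qquad \mathrm{Var}(r)=\mathrm{Stab}_1(r).$$
We call $r$ *symmetric* if it is invariant under permutations of the coordinates. We use three standard facts.

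1. **Hypercontractivity** [O'D14, Theorem 9.22]. If $P:\{\pm1\}^k\to\mathbb R$ has degree at most $p$, then $\|P\|_2\le e^p\|P\|_1$.
2. **Maclaurin's inequality.** If $x_1,\dots,x_k\ge0$ have average $\bar x$, then $\sum_{|A|=j}\prod_{i\in A}x_i\le\binom kj\bar x^{\,j}$.
3. **Circuit size.** Every Boolean function of $d$ bits has a circuit of size $O(2^d/d)$ [Lup58]. There are at most $\exp(O(t\log(t+n)))$ circuits of size at most $t\ge1$ on $n$ inputs.

## 3 Gadgets and How to Hide Them

Our lower bounds start from a small bad distribution that is sensitive to noise. This section turns any such distribution into lower bounds on both advice and size.

### 3.1 Gadgets and the Hiding Theorem

Let $r$ be a density on $\{\pm1\}^k$, and let $a\ge0$ be an integer. On $\{\pm1\}^k\times\{0,1\}^a$, define a density $\bar r$ and tests $f_1,\dots,f_k$ by
$$\bar r(z,w)=\begin{cases}r(z)&w=0,\\1&w\ne0,\end{cases}\qquad\quad f_i(z,w)=\begin{cases}(1+z_i)/2&w=0,\\ i\bmod 2&w\ne0.\end{cases}$$
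When $a=0$, the first case always applies. The extra bits $w$ are needed only in Section 5.

**Definition 3.1** (Gadgets). Let $\gamma\in(0,1)$. The triple $(k,a,r)$ is a *$\gamma$-gadget for $(\epsilon,\delta,\eta)$* if $r$ is symmetric and:

- **(G1)** $\bar r$ is $(\{f_1,\dots,f_k\},\epsilon,\delta)$-bad;
- **(G2)** $\mathrm{Stab}_\gamma(r)\le\eta^2$;
- **(G3)** $\mathrm{Var}(r)\le\eta^2e^{k/\gamma}$.

**Theorem 3.2** (Hiding a gadget). *For every $\gamma\in(0,1)$ there are constants $c,K>0$ such that, for every $\gamma$-gadget $(k,a,r)$ for $(\epsilon,\delta,\eta)$, the following hold.*

*(i) For every $N\ge\max(K,k^4)$, there is a class $F$ of at most $N$ tests with $\mathrm{Adv}(F;\epsilon,\delta,\eta)\ge ck\log N$.*

*(ii) For every $s\ge K(a+k^{1/3})$, there is a distribution $R$ on $n=a+O(k\log s)$ bits that is bad for the class of circuits of size $s$. Every circuit of size at most $cks$ has advantage less than $\eta$ on $R$.*

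Both parts use one construction. Let $\mathcal G$ be a family of mean-zero functions from a finite set $B$ to $\{\pm1\}$, and put $\Omega=B^k\times\{0,1\}^a$. For $g=(g_1,\dots,g_k)\in\mathcal G^k$, define
$$\pi_g(x,w)=(g_1(x_1),\dots,g_k(x_k),w),\qquad R_g=\bar r\circ\pi_g .$$

**Lemma 3.3** (Hidden gadgets are bad). *$R_g$ is a density. It is bad for every class that contains $f_1\circ\pi_g,\dots,f_k\circ\pi_g$.*

*Proof.* The map $\pi_g$ sends the uniform distribution to the uniform distribution. So $R_g$ is a density. Let $D$ witness (G1). Then $D\circ\pi_g$ is $\delta$-dense in $R_g$, and its image under $\pi_g$ is $D$. If $M$ were a model of $D\circ\pi_g$, the image of $M$ would be a model of $D$. ∎

Next we measure how much two instances overlap. Put $\rho_i(g,g')=\mathbb E[g_ig_i']$ and
$$\beta=\max_{g}\ \Pr_{g'}\Big[\frac1k\sum_{i=1}^k|\rho_i(g,g')|>\gamma\Big],$$
where $g'$ is uniform in $\mathcal G^k$.

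**Lemma 3.4** (One test detects few instances). *For every test $T$, the fraction of $g\in\mathcal G^k$ for which $T$ has advantage at least $\eta$ on $R_g$ is at most $e^{k/\gamma}\beta$.*

### 3.2 Proof of the Detection Bound (Lemma 3.4)

The blocks are independent, and all $g_i,g_i'$ have mean zero. Expanding $r$ in its Fourier series therefore gives
$$\mathbb E[(R_g-1)(R_{g'}-1)]=2^{-a}\sum_{A\ne\emptyset}\hat r(A)^2\prod_{i\in A}\rho_i(g,g').$$
This is always at most $\mathrm{Var}(r)$. Since $r$ is symmetric, $\hat r(A)$ depends only on $|A|$. So if the average of the $|\rho_i|$ is at most $\gamma$, Maclaurin's inequality bounds the expression by $\mathrm{Stab}_\gamma(r)\le\eta^2$.

Let $\mathcal H$ be the set of $g$ with $\mathbb E_{R_g}T-\mathbb ET\ge\eta$. Suppose it has density $\mu>0$ in $\mathcal G^k$. Let $H$ be the average of $R_g-1$ over $\mathcal H$. Then $\mathbb EH=0$, and so
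$$\eta\le\mathbb E\big[H\cdot(T-\tfrac12)\big]\le\tfrac12\|H\|_2 .$$
Two independent members of $\mathcal H$ have overlap above $\gamma$ with probability at most $\beta/\mu$. Hence
$$4\eta^2\le\|H\|_2^2\le\eta^2+\mathrm{Var}(r)\,\beta/\mu .$$
By (G3), $\mu\le e^{k/\gamma}\beta/3$. The same argument applied to $1-T$ handles the opposite sign. ∎

### 3.3 Proof of the Advice Bound (Theorem 3.2(i))

Let $m=\lfloor N/k\rfloor$. Let $\mathcal G$ consist of $m$ distinct nontrivial characters of $B=\{0,1\}^d$, where $2^d>m$. The test $f_i\circ\pi_g$ depends only on $i$ and $g_i$. So the class $F$ of all these tests has at most $km\le N$ members. By Lemma 3.3, every $R_g$ is bad for $F$.

Here $\rho_i(g,g')$ is $1$ if $g_i=g_i'$, and $0$ otherwise. Since $k\le N^{1/4}$, we have $k/m\le2k^2/N\le N^{-1/4}$ whenever $N\ge16$. With $j=\lfloor\gamma k\rfloor+1$, a union bound gives
$$\beta\le\binom kj m^{-j}\le(k/m)^j\le N^{-\gamma k/4}.$$
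By Lemma 3.4, a list that detects every $R_g$ has at least $e^{-k/\gamma}N^{\gamma k/4}$ members. This is at least $N^{\gamma k/8}$ once $\ln N\ge8/\gamma^2$. ∎

### 3.4 Proof of the Size Bound (Theorem 3.2(ii))

Let $B=\{0,1\}^d\times\{0,1\}$. Let $\mathcal G$ consist of all functions $(y,b)\mapsto(-1)^bG(y)$, where $G:\{0,1\}^d\to\{\pm1\}$ is arbitrary. These functions have mean zero.

Each test $f_i\circ\pi_g$ has a circuit of size at most $C_1(2^d/d+a)$, for an absolute constant $C_1$. Choose the largest $d$ with $C_12^d/d\le s/2$. Then $d=O(\log s)$ and $2^d\ge c_1s\log s$, for an absolute constant $c_1>0$. If $K\ge2C_1$, every test has size at most $s$. By Lemma 3.3, every $R_g$ is bad for circuits of size $s$. The input length is $n=k(d+1)+a$.

Fix $g$ and signs $\sigma\in\{\pm1\}^k$. For uniform $g'$, the quantity $\frac1k\sum_i\sigma_i\rho_i(g,g')$ is an average of $k2^d$ independent uniform signs. Hoeffding's inequality and a union bound over $\sigma$ give
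$$\beta\le2^k\exp(-\gamma^2k2^d/2).$$
By Lemma 3.4, if $K$ is large, a fixed circuit has advantage at least $\eta$ with probability at most
$$\exp\big(k/\gamma+k-\gamma^2k2^d/2\big)\le\exp\big(-c_1\gamma^2ks\log s/4\big).$$

Since $k\le s^3$ and $a\le s$, we have $\log(ks+n)=O(\log s)$. So there are at most $\exp(O(cks\log s))$ circuits of size at most $cks$. Take $c$ to be a small multiple of $\gamma^2$, and take $K\ge1/c$. A union bound then shows that some $R_g$ fools all these circuits. ∎

## 4 Tight Lower Bounds

**Theorem 4.1** (The dense model theorem is tight). *For every $C\ge1$ there are constants $c,K>0$ such that the following hold whenever $0<\epsilon\le1/4$, $0<\delta\le1/3$ and $\eta\ge\delta^C$.*

*(i) For every $N\ge K(L/\epsilon^2)^4$, there is a class $F$ of at most $N$ parity tests with*
$$\mathrm{Adv}(F;\epsilon,\delta,\eta)\ge c\,\frac{\ln(1/\delta)}{\epsilon^2}\,\log N .$$

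*(ii) For every $s\ge K(L+1/\epsilon)$, there is a distribution $R$ on $O(\epsilon^{-2}L\log s)$ bits that is bad for circuits of size $s$. Every circuit of size at most $cs\ln(1/\delta)/\epsilon^2$ has advantage less than $\eta$ on $R$.*

*Proof.* Put $k=\lceil2L/\epsilon^2\rceil$ and $\gamma=e^{-340-20C}$. By Theorem 3.2, it suffices to construct a $\gamma$-gadget $(k,0,r)$. Let
$$D(z)=\prod_{i=1}^k(1+4\epsilon z_i).$$

**Claim 4.2** (Cancelling the low degrees). *There is a symmetric density $r\ge\delta D$ with $\|r\|_2\le e^{17L}$ and $\hat r(A)=0$ whenever $1\le|A|\le L/10$.*

We prove the claim in Section 4.1. Here we check the three conditions.

For (G1), let $M$ be $\delta$-dense in $U$. By Jensen's inequality, for every $\lambda>0$,
$$e^{\lambda\mathbb E_MS}\le\mathbb E_Me^{\lambda S}\le\delta^{-1}\mathbb Ee^{\lambda S}\le e^{L+k\lambda^2/2}.$$
Optimizing over $\lambda$ gives $\mathbb E_MS\le\sqrt{2kL}\le\epsilon k$. On the other hand, $\mathbb E_DS=4\epsilon k$. So some $i$ satisfies $\mathbb E_Df_i-\mathbb E_Mf_i\ge3\epsilon/2$, and $D$ has no model.

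For (G2), the claim gives
$$\mathrm{Stab}_\gamma(r)\le\gamma^{L/10}e^{34L}=e^{-2CL}\le\eta^2 .$$

For (G3), we have $\mathrm{Var}(r)\le e^{34L}\le\eta^2e^{(34+2C)L}\le\eta^2e^{k/\gamma}$. ∎

### 4.1 Proof of the Cancellation Claim (Claim 4.2)

Put $b=4\epsilon$ and $p=\lfloor L/10\rfloor$. Then $\hat D(A)=b^{|A|}$. Since $b\le1$ and $L\ge1$, we have $kb^2\le32L+1\le33L$. It follows that $\|D\|_2^2=(1+b^2)^k\le e^{33L}$. The low-degree part of $D$ is much smaller:
$$\sum_{|A|\le p}b^{2|A|}\le33^p\sum_A\Big(\frac{b^2}{33}\Big)^{|A|}\le33^pe^L .$$

On polynomials $P$ of degree at most $p$, define the linear functional $\Lambda(P)=\delta\,\mathbb E[(D-1)P]$. If $p=0$, then $\Lambda=0$. If $p\ge1$, Cauchy–Schwarz and hypercontractivity give
$$|\Lambda(P)|\le e^{-L}\,33^{p/2}e^{L/2}\,e^p\|P\|_1\le(16e^{-5})^p\|P\|_1\le\tfrac12\|P\|_1 .$$
The second step uses $e\sqrt{33}\le16$ and $L\ge10p$.

By the Hahn–Banach theorem, there is a function $h$ with $\|h\|_\infty\le1/2$ and $\mathbb E[hP]=\Lambda(P)$ for all such $P$. Averaging over permutations of the coordinates preserves both properties, so we may take $h$ symmetric. Set
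$$r=\delta D+(1-\delta)-h .$$
Since $1-\delta\ge1/2$, we have $r\ge\delta D\ge0$. Since $\mathbb Eh=\Lambda(1)=0$, we have $\mathbb Er=1$. For $1\le|A|\le p$, we have $\hat h(A)=\delta\hat D(A)$, so $\hat r(A)=0$. Finally, $\|r\|_2\le\delta e^{33L/2}+3/2\le e^{17L}$. ∎

### 4.2 Metric versus HILL Pseudoentropy

We recall two notions compared in [BSW03]. A distribution $D$ on $n$ bits has *HILL entropy* $n-\Delta$ if a single distribution of min-entropy at least $n-\Delta$ is indistinguishable from $D$ by all circuits of the given size. It has *metric entropy* $n-\Delta$ if each deterministic Boolean circuit is fooled by some such distribution, which may depend on the circuit.

**Corollary 4.3.** *Fix $C\ge1$. Let $\Delta\ge2$ and $\epsilon\le1/4$, and let $s$ be at least a sufficiently large constant times $\Delta+1/\epsilon$. There is a distribution that has metric entropy $n-\Delta$ against size $\Omega(s\Delta/\epsilon^2)$ with error $2^{-C\Delta}$, but does not have HILL entropy $n-\Delta$ against size $s$ with error $\epsilon$.*

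*Proof.* Apply Theorem 4.1(ii) with $\delta=2^{-\Delta}$ and $\eta=\delta^{C+1}$. Let $D$ witness that $R$ is bad. Having min-entropy at least $n-\Delta$ is the same as being $\delta$-dense in $U$. So $D$ does not have the stated HILL entropy.

Let $T$ be a circuit of the larger size, or its complement. Then
$$\mathbb E_DT\le\min\{1,\ \mathbb E_RT/\delta\}\le\min\{1,\ \mathbb ET/\delta\}+\delta^C .$$
The last minimum is the largest value of $\mathbb E_MT$ over $\delta$-dense $M$. These values form an interval. Applying the bound to a circuit and to its complement places $\mathbb E_DT$ within $\delta^C$ of that interval. ∎

## 5 Lower Bounds for Every Density

**Theorem 5.1** (A nearly quadratic loss at every density). *There are absolute constants $c,K>0$ such that the following hold whenever $0<\delta\le1/2$ and $1\le\tau\le c\,\epsilon^{-2/3}$.*

*(i) For every $N\ge K\epsilon^{-8}$, some class $F$ of at most $N$ tests has $\mathrm{Adv}(F;\epsilon,\delta,\eta)\ge c\,(\epsilon\tau)^{-2}\log N$.*

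*(ii) For every $s\ge K(L+1/\epsilon)$, some distribution is bad for circuits of size $s$, while every circuit of size at most $cs(\epsilon\tau)^{-2}$ has advantage less than $\eta$ on it.*

*Proof.* Let $k$ be the largest even integer at most $(12000\,\epsilon\tau)^{-2}$. For small $c$, we have $k\ge1536\tau$ and $k=\Omega((\epsilon\tau)^{-2})$. Choose $a$ so that $\varphi=2^{-a}$ lies in $(\delta/2,\delta]$. By Theorem 3.2, it suffices to construct a $\tfrac12$-gadget $(k,a,r)$.

**Claim 5.2** (A frequency that moves mass). *There is $\theta\in(0,1]$ with $k\theta^2\ge6\tau$ and*
$$\mathbb E\big[|S|\cos(\theta S)\big]\le-\frac{\sqrt k}{720\,\tau}.$$

We prove the claim in Section 5.1. Define
$$r(z)=1-\tfrac12\big(\cos(\theta S(z))-\cos^k\theta\big).$$
Since $\mathbb E\cos(\theta S)=\cos^k\theta\ge0$, this is a symmetric density. It is even in $z$, and the claim gives
$$\mathbb E_r|S|-\mathbb E|S|\ge\frac{\sqrt k}{1440\,\tau}.\tag{1}$$

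For (G1), let $\Psi=\frac1k\sum_if_i-\frac12$. Since $k$ is even, $\Psi$ vanishes when $w\ne0$. It equals $S/(2k)$ when $w=0$. Define $D$ by setting $\delta D$ equal to:

- $\bar r$ on $\{w=0,\ S>0\}$;
- zero on $\{w=0,\ S\le0\}$;
- a constant on $\{w\ne0\}$, chosen so that $\delta D$ has total mass $\delta$.

The first region receives mass at most $\varphi/2\le\delta$. So the constant lies between $0$ and $\delta/(1-\varphi)\le1$, and $D$ is $\delta$-dense in $\bar r$. For every $M$ that is $\delta$-dense in $U$,
$$\delta\,\mathbb E_D\Psi=\frac{\varphi\,\mathbb E_r|S|}{4k},\qquad\delta\,\mathbb E_M\Psi\le\mathbb E\max(\Psi,0)=\frac{\varphi\,\mathbb E|S|}{4k}.$$
By (1) and $\varphi>\delta/2$,
$$\mathbb E_D\Psi-\mathbb E_M\Psi\ge\frac1{11520\,\tau\sqrt k}>\epsilon .$$
So some $f_i$ distinguishes $D$ from $M$ by more than $\epsilon$.

For (G2), note that $e^{\mathrm i\theta S}=\prod_i(\cos\theta+\mathrm iz_i\sin\theta)$. The Fourier coefficients of $\cos(\theta S)$ are the real parts of those of this product. Using $\sin^2\theta\ge0.7\,\theta^2$ on $[0,1]$, we get
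$$\mathrm{Stab}_{1/2}(r)\le\big(\cos^2\theta+\tfrac12\sin^2\theta\big)^k\le e^{-k\theta^2/3}\le e^{-2\tau}=\eta^2 .$$

For (G3), we have $\mathrm{Var}(r)\le1\le\eta^2e^{2k}$, because $\tau\le k$. ∎

### 5.1 Proof of the Frequency Claim (Claim 5.2)

Let $S_j=z_1+\dots+z_j$ and $u_j=\Pr[S_j=0]$. Conditioning on $S_j$ gives
$$\mathbb E\sin(\theta|S_{j+1}|)=\cos\theta\cdot\mathbb E\sin(\theta|S_j|)+u_j\sin\theta,\qquad\mathbb E|S_{j+1}|=\mathbb E|S_j|+u_j .$$
Put $A(\theta)=\mathbb E\sin(\theta|S|)$. Since $u_j=0$ for odd $j$, the first recurrence gives
$$A(\theta)=\sin\theta\sum_{\substack{0\le j<k\\ j\text{ even}}}u_j\cos^{k-1-j}\theta=\bar u\cdot\cot\theta\cdot(1-\cos^k\theta).$$
Here $\bar u$ is the weighted average of $u_0,u_2,\dots,u_{k-2}$ with weights proportional to $\cos^{k-1-j}\theta$.

For $\theta\in(0,1]$, these weights increase with $j$, while the $u_j$ decrease along even $j$. So $\bar u$ is at least $u_k$, and at most the unweighted average. The second recurrence gives $\sum_{j<k}u_j=\mathbb E|S|\le\sqrt k$. Hence
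$$\frac1{\sqrt{2k}}\le u_k\le\bar u\le\frac2{\sqrt k}.$$

Let $\theta_0=\sqrt{6\tau/k}$, which is at most $1/16$. For $\theta\in[\theta_0,1]$, we have $\cos^k\theta\le e^{-3}$ and $0.6\le\theta\cot\theta\le1$. Therefore
$$\frac1{4\theta\sqrt k}\le A(\theta)\le\frac2{\theta\sqrt k}.$$
It follows that $A(\theta_0)-A(16\theta_0)\ge1/(8\theta_0\sqrt k)$. By the mean value theorem, some $\theta\in[\theta_0,16\theta_0]$ satisfies
$$\mathbb E\big[|S|\cos(\theta S)\big]=A'(\theta)\le-\frac1{120\,\theta_0^2\sqrt k}=-\frac{\sqrt k}{720\,\tau}.\qquad∎$$

## 6 Trading Advantage for Fewer Tests

We now show that the lower bounds must weaken as $\eta$ decreases.

**Theorem 6.1** (A reduction for every advantage). *Let $0<\epsilon\le1$, $0<\delta\le1/2$ and $b>0$. If $R$ is $(F,\epsilon,\delta)$-bad, then some symmetric Boolean function of*
$$q=O\!\left(\frac{L^2}{\epsilon^2b}+\frac L\epsilon\right)$$
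*members of $F$ or their complements has advantage at least $\epsilon\delta e^{-b}/8$ on $R$.*

For $|F|\ge2$, this test is described by $O(q\log|F|)$ bits. If the members of $F$ have size $s$, it has size $O(qs)$. Taking $b=L$ gives $q=O(L/\epsilon^2)$ at advantage $\epsilon\delta^2/8$. For constant $\delta$, taking $b=\Theta(\log(1/\epsilon))$ gives the upper bound in Theorem 1.3.

*Proof.* Let $D$ witness that $R$ is bad. By the minimax theorem, there is a distribution $\lambda$ on members of $F$ and their complements such that $\Psi=\mathbb E_{f\sim\lambda}f$ satisfies $\mathbb E_D\Psi>\mathbb E_M\Psi+\epsilon$ for every $\delta$-dense $M$. Put $m=\lceil L\rceil+1$ and $\omega_0=32m/\epsilon$.

**Claim 6.2** (A low frequency detects $R$). *Some $\omega$ with $|\omega|\le\omega_0$ satisfies*
$$\big|\mathbb E_Re^{\mathrm i\omega\Psi}-\mathbb Ee^{\mathrm i\omega\Psi}\big|\ge3\epsilon\delta/8 .$$

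We prove the claim in Section 6.1. Let $j=\max\{\omega_0,\ \omega_0^2/(2b)\}$. Draw $Q$ from the Poisson distribution of mean $j$, and draw $h_1,\dots,h_Q$ independently from $\lambda$. Set
$$\Pi(x)=\prod_{l=1}^Q\Big(1+\frac{\mathrm i\omega\,h_l(x)}j\Big).$$
For every $x$, the mean of $\Pi(x)$ over these draws is exactly $e^{\mathrm i\omega\Psi(x)}$. Also $|\Pi|\le v^Q$, where $v=(1+\omega^2/j^2)^{1/2}\le\sqrt2$. The Poisson generating function gives
$$\mathbb E\,v^Q\le e^{\omega^2/(2j)}\le e^b,\qquad\mathbb E\big[v^Q\,\mathbf 1\{Q>10j\}\big]\le2^{-10j}e^{j(2v-1)}\le e^{-4j}\le\frac{\epsilon\delta}{16}.$$

Discarding the draws with $Q>10j$ therefore changes the difference in Claim 6.2 by at most $\epsilon\delta/8$. So some draw with $Q\le10j$ satisfies
$$|\mathbb E_R\Pi-\mathbb E_U\Pi|\ge v^Q\cdot\epsilon\delta e^{-b}/4 .$$
The function $\Pi/v^Q$ has modulus at most $1$, and depends only on the count $h_1+\dots+h_Q$. Hence the laws of this count under $R$ and $U$ are at total variation distance at least $\epsilon\delta e^{-b}/8$. A set of counts attaining this distance defines the required test. ∎

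### 6.1 Proof of the Low-Frequency Claim (Claim 6.2)

Write $y_+=\max(y,0)$. Choose $t\in[0,1]$ with $\Pr[\Psi>t]\le\delta\le\Pr[\Psi\ge t]$. Let $M$ be the $\delta$-dense distribution supported on the largest values of $\Psi$. Then $\mathbb E_M\Psi=t+\mathbb E(\Psi-t)_+/\delta$, and so
$$\delta\,\mathbb E_D(\Psi-t)>\mathbb E(\Psi-t)_++\epsilon\delta.\tag{2}$$
We replace the function $(y-t)_+$ by a trigonometric polynomial.

Let $Y$ have density proportional to $(\sin y/y)^{2m}$ on $\mathbb R$. Its characteristic function vanishes outside $[-2m,2m]$. Integrating over $[-1,1]$ shows that the normalizing constant is at least $2\cdot0.7^m$. Since $m\ge2$,
$$\mathbb E(|Y|-4)_+\le0.7^{-m}\int_4^\infty y^{1-2m}\,dy\le8\cdot11^{-m}\le\delta .$$
Put $W=\epsilon Y/16$. Its characteristic function vanishes outside $[-\omega_0,\omega_0]$, and $\mathbb E(|W|-\epsilon/4)_+\le\epsilon\delta/16$.

Let $\phi$ have period $4$, with $\phi(y)=(1-|y-1|)_+$ on $[-2,2]$. It is nonnegative and $1$-Lipschitz, and it equals $y_+$ on $[-2,1]$. It is a translate of a periodic tent function whose Fourier coefficients are nonnegative and sum to $1$. Therefore
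$$\chi(y)=\mathbb E_W\,\phi(y-t-\epsilon/4+W)$$
is nonnegative and has the form $\sum_\omega c_\omega e^{\mathrm i\omega y}$, with $|\omega|\le\omega_0$ and $\sum|c_\omega|\le1$.

Clipping $W$ to $[-\epsilon/4,\epsilon/4]$ changes $\chi$ by at most $\epsilon\delta/16$. So for $y\in[0,1]$,
$$y-t-\frac\epsilon2-\frac{\epsilon\delta}{16}\le\chi(y)\le(y-t)_++\frac{\epsilon\delta}{16}.$$
Combining these bounds with $R\ge\delta D$ and (2) gives
$$\mathbb E_R\,\chi(\Psi)\ge\delta\,\mathbb E_D\,\chi(\Psi)\ge\mathbb E(\Psi-t)_++\frac{7\epsilon\delta}{16}\ge\mathbb E\,\chi(\Psi)+\frac{3\epsilon\delta}8 .$$
Since $\sum|c_\omega|\le1$, one of the frequencies of $\chi$ satisfies the claim. ∎

## 7 Additional Related Work

**Limits of related reductions.** Lu, Tsai and Wu [LTW11] proved query and advice lower bounds for black-box constructions of hardcore sets. Pietrzak and Skórski [PS16] proved oracle lower bounds for chain rules and transformations of pseudoentropy. Impagliazzo and McGuire [IM20] showed that the dense model theorem can fail for test classes that cannot compute majority. Theorem 4.1(ii) concerns general circuits, where the theorem holds, and determines the loss there.

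**Statistical queries.** Lemma 3.4 is a form of the pairwise-correlation argument for statistical query lower bounds [BFJ+94, FGR+17]. Diakonikolas, Kane and Stewart [DKS18] hide a shifted Gaussian in a mixture that matches the low moments of the standard Gaussian. Claim 4.2 is a Boolean analogue of that idea. Its proof uses the standard duality between bounded independence and polynomial approximation, as in [Baz09].

**Proofs of the dense model theorem.** The minimax and threshold steps of Section 6 follow [RTTV08]. Replacing a threshold by a polynomial, at an exponential cost in advantage, goes back to [GT08, TZ08, Gow10]. The smoothing kernel is of Jackson type, and the random product is the standard Poisson estimator of an exponential. Together they give a tradeoff between the polynomial and the sampling approaches.

## 8 Discussion

When $\eta\ge\delta^{O(1)}$, the factor $\epsilon^{-2}\log(1/\delta)$ is necessary both in advice and in circuit size. Two questions remain.

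**The last logarithm.** Outside that regime our bounds do not match. For constant $\delta$ and $\eta=\epsilon^2$, they differ by a factor $\log(1/\epsilon)$. We do not know which is correct.

**Explicit distributions.** The class in the advice lower bound is explicit, but the distribution in the size lower bound comes from counting circuits. An explicit example would be a distribution that is far from uniform and fools general circuits. For large $s$, this appears to require new circuit lower bounds.
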